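\documentclass[final,3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CO}{C(\bar{\mathcal{O}})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Well-Posedness for the Stochastic Chemotaxis System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Chen, Zhai and Zhang on global solutions of the
stochastic parabolic-elliptic Keller--Segel system in a planar domain. Both follow from one
inequality for $\log(1+\|u\|_p^p)$ with $p$ large. Its right-hand side is controlled by the mass
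balance in the case of a logistic source, and by the It\^o correction in the case of nonlinear
noise. The argument also removes the restriction $\mu>\chi/2$ on the logistic damping.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the global solvability of the stochastic Keller--Segel system
\begin{equation}\label{m}
\left\{
\begin{array}{ll}
du=\big(\Delta u-\nabla\cdot(\chi u\nabla v)+g(u)\big)\,dt+\sum_{i=1}^\infty B_i(u)\,dW^i_t
 &\text{in }\cO,\\[2pt]
0=\Delta v+u-v &\text{in }\cO,\\[2pt]
\partial u/\partial\boldsymbol{n}=\partial v/\partial\boldsymbol{n}=0 &\text{on }\partial\cO,\\[2pt]
u(0)=u_0 &\text{in }\cO.
\end{array}
\right.
\end{equation}
Here $\cO\subset\R^2$ is a smooth bounded domain with outer normal $\boldsymbol{n}$, $\chi>0$,
$g\in C^1([0,\infty))$ and $0\le u_0\in\CO$. The $W^i$ are independent real
$\{\mathcal F_t\}$-Brownian motions on a complete filtered probability space
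$(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$.

In the model of Keller and Segel \cite{KS}, cells of density $u$ move up the gradient of a signal
$v$ which they produce. Without noise, a source $g(u)\le c_1-\mu u^2$ prevents blow-up in two
dimensions for every $\mu>0$; see \cite{OTYM,TW}. Chen, Zhai and Zhang \cite{CZZ} proved that
(\ref{m}) has a unique global nonnegative mild solution in two situations. In the first, the noise
is Lipschitz and $\mu>\chi/2$. In the second, $B_i(u)=b_i\|u\|_q^ru$ and no damping is assumed.
Later work treats related systems: two species with superquadratic damping \cite{JLW}, the fully
parabolic system with norm-dependent noise \cite{WLH}, and pointwise superlinear noise \cite{CZ}.
For the fully parabolic logistic system with a bounded noise coefficient in the density equation,
weak solutions are constructed for all $\mu>0$ in \cite{HJR} by stochastic compactness.

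Our aim is a simpler proof of both theorems of \cite{CZZ}. In the logistic case, that paper absorbs
the aggregation term $\int u^{p+1}$ of the $L^p$ balance into the damping. This forces
$p<\chi/(\chi-\mu)^+$, so $p$ may be barely larger than $2$. The passage to $L^\infty$ then rests
on a sharp bound for stochastic convolutions, which is stated there without proof. We absorb the
aggregation term into the diffusion instead. Up to noise terms, this gives
\[
d\log(1+\|u\|_p^p)\le C_p\,(1+\|u\|_2^2)\,dt,
\qquad\text{while}\qquad
d\|u\|_1\le\big(c_1|\cO|-\mu\|u\|_2^2\big)\,dt .
\]
The second inequality controls the first for every $\mu>0$, and one only has to take
expectations. Since $p$ may now be as large as we like, an elementary $L^8$ estimate for the
linear equation suffices to reach $L^\infty$. The same computation covers the nonlinear noise.

The local theory also becomes short, because we truncate the values of $u$ to $[0,m]$. The $L^8$
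estimate then gives existence and uniqueness, and nonnegativity is immediate because the flux and
the noise vanish on $\{u<0\}$. We do not need the path-dependent cut-off, the maximum principle
for SPDEs, the singular Gronwall lemma, the Yosida approximation or the exponential martingale
estimate used in \cite{CZZ}. We still need an It\^o formula, which we derive from the
finite-dimensional one. Besides textbook stochastic calculus, we quote only the deterministic
facts in Lemma \ref{facts}. The moment bounds that serve as intermediate steps in \cite{CZZ} are
bypassed and are not reproved.

The individual tools are known, and the simplification lies in how they are combined. Using the
space-time $L^2$ bound from the mass balance together with the Gagliardo--Nirenberg inequality is
familiar in the deterministic theory; see \cite{JX}. The Lyapunov test for non-explosion is
Khasminskii's \cite{Kh}. It was applied to nonlinear noise in \cite{RTW,TaW,HLL}, and
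\cite[Section 5]{CZZ} uses $\log(1+\|u\|_q^q)$ and the Gagliardo--Nirenberg inequality for that
purpose. Lemma \ref{conv} is the factorization method of \cite{DKZ}. It\^o formulas such as Lemma
\ref{ito}, and their use for positivity, are classical \cite{P,Kr}. Positive parts are inserted in
the coefficients in \cite{HJR} as well, and continuation from a high $L^p$ norm, as in Lemma
\ref{cont}, also appears in \cite[Section 3]{CZ}.

Section 2 contains the notation and the two theorems. Local solutions are constructed in Section 3.
Section 4 proves the logarithmic inequality and the theorem on the logistic source, and Section 5
deals with nonlinear noise.

\section{Statement of the Main Results}

We write $|\cdot|$ for the norm of $\R^2$, of $\ell^2$ and of their Hilbert products,
$\|\cdot\|_p$ for the $L^p(\cO)$ norm of functions with values in any of these spaces, and
$\langle f,\varphi\rangle=\int_\cO f\cdot\varphi\,dx$. We abbreviate $\sum_ih_i\,dW^i$ to $h\,dW$.
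Constants $C$ may depend on the data of (\ref{m}). Any further dependence is shown by subscripts.

Let $A=-\Delta$ with the Neumann condition, and let $G=(1+A)^{-1}=\int_0^\infty e^{-t}e^{-tA}dt$.
As usual, $e^{-tA}\nabla\cdot$ is defined by
$\langle e^{-tA}\nabla\cdot F,\varphi\rangle=-\langle F,\nabla e^{-tA}\varphi\rangle$.
The following facts are classical. See \cite[Lemma 1.3]{W} and the semigroup law for (ii),
\cite[Chapter 2]{Gr} and the Sobolev embedding for (iii), and \cite{N} for (iv).

\begin{lem}\label{facts}
\leavevmode
\begin{itemize}
\item[(i)] The semigroup $e^{-tA}$ preserves nonnegativity, is contractive on every $L^p(\cO)$,
and is strongly continuous on $\CO$.
\item[(ii)] For $0<t\le T$, the operators $e^{-tA}$ and $e^{-tA}\nabla\cdot$ map $L^8$ into $\CO$,
with
\[
\|e^{-tA}f\|_\infty\le C_T\,t^{-1/8}\|f\|_8,\qquad
\|e^{-tA}\nabla\cdot F\|_\infty\le C_T\,t^{-5/8}\|F\|_8 .
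\]
\item[(iii)] The operator $G$ preserves nonnegativity, and $\|Gf\|_{W^{1,\infty}}\le C\|f\|_8$.
\item[(iv)] For $0<\theta<1$ and $w\in H^1(\cO)$, we have
$\|w\|_{2/(1-\theta)}\le C_\theta\|w\|_{H^1}^{\theta}\|w\|_2^{1-\theta}$.
\end{itemize}
\end{lem}

For a random field $\xi=(F,f,h)$ with values in $\R^2\times\R\times\ell^2$, put
\[
J\xi(t)=\int_0^te^{-(t-s)A}\big(\nabla\cdot F(s)+f(s)\big)\,ds+\int_0^te^{-(t-s)A}h(s)\,dW_s .
\]
For $0\le u\in\CO$, put $\cN(u)=\big(-\chi u\nabla Gu,\ g(u),\ B(u)\big)$, where
$B=(B_i)_{i\ge1}$.

\begin{defn}
A nonnegative mild solution of (\ref{m}) is a progressively measurable process $(u,v)$ in
$\CO\times W^{1,\infty}(\cO)$, with locally bounded paths, such that $u\ge0$, $v=Gu$ and
\begin{equation}\label{mild}
u(t)=e^{-tA}u_0+J\cN(u)(t),\qquad t\ge0 .
\end{equation}
\end{defn}

This is the solution class of \cite{CZZ}, where local boundedness of the paths is implicit in the
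proof of uniqueness. The first theorem uses the following assumptions.
\begin{itemize}
\item[\bf(H-1)] $B(u)(x)=\sigma(u(x))$, where $\sigma:\R\to\ell^2$ satisfies $\sigma(0)=0$ and
$|\sigma(z_1)-\sigma(z_2)|\le K|z_1-z_2|$.
\item[\bf(H-2)] $g(0)\ge0$, and $g(s)\le c_1-\mu s^2$ for $s\ge0$, where $c_1,\mu>0$.
\end{itemize}

\begin{thm}\label{main1}
Assume {\bf(H-1)} and {\bf(H-2)}. For every nonnegative $u_0\in\CO$, the system (\ref{m}) has a
unique nonnegative mild solution.
\end{thm}

The second theorem concerns nonlinear noise. Let $n,q,r\in(0,\infty)$ and $a=(2\vee n)-1$.
\begin{itemize}
\item[\bf(A-1)] $B(u)=b\,\|u\|_q^r\,u$, where $0\ne b\in\ell^2$ and
$\dfrac1q+\dfrac1{2r}<\dfrac1a$.
\item[\bf(A-2)] $g(0)\ge0$, and $g(s)\le c_2+\mu's^n$ for $s\ge0$, where $c_2,\mu'>0$.
\end{itemize}

\begin{thm}\label{main2}
Assume {\bf(A-1)} and {\bf(A-2)}. For every nonnegative $u_0\in\CO$, the system (\ref{m}) has a
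unique nonnegative mild solution.
\end{thm}

\begin{rem}
Theorem 2.1 of \cite{CZZ} is the case $\mu>\chi/2$ of Theorem \ref{main1}. The inequality in
{\bf(A-1)} is equivalent to the conditions $r>a/2$ and $q>2ar/(2r-a)$ of
\cite[Theorem 2.2]{CZZ}. That theorem also assumes $q\ge2r$ and a two-sided bound on $g$. The
condition $b\neq0$ is tacit there and cannot be dropped: for $b=0$, $g(s)=s^2$ and $u_0=1$, the
solution is $1/(1-t)$.
\end{rem}

To prove the two theorems together, we assume the following in Sections 3 and 4.
\begin{itemize}
\item[\bf(S)] There are $1\le a<q<\infty$ and $r\ge0$ such that $g(0)\ge0$,
$g(s)\le C(1+s^{1+a})$, and
\[
|B(u)(x)|\le C(1+\|u\|_q)^r\,u(x),\qquad
\|B(u)-B(\tilde u)\|_8\le C_m\|u-\tilde u\|_\infty
\]
for all $m>0$ and all $u,\tilde u\in\CO$ with values in $[0,m]$.
\end{itemize}
Clearly {\bf(H-1)} and {\bf(H-2)} imply {\bf(S)} with $(a,q,r)=(1,2,0)$. For nonlinear noise we
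check {\bf(S)} in Section 5.

\section{Existence and Uniqueness of Local Solutions}

We start with two lemmas on the linear equation. In both, $\xi=(F,f,h)$ is progressively
measurable.

\begin{lem}\label{conv}
If $\int_0^T\|\xi\|_8^8\,dt<\infty$ a.s., then $J\xi$ has a version with paths in $C([0,T];\CO)$.
For every stopping time $\rho\le T$,
\begin{equation}\label{sup}
\E\sup_{t\le\rho}\|J\xi(t)\|_\infty^8\le C_T\,\E\int_0^\rho\|\xi(t)\|_8^8\,dt .
\end{equation}
\end{lem}

\begin{proof}
We have $J\xi(t)=J(\mathbf 1_{[0,\rho]}\xi)(t)$ a.s.\ on $\{t\le\rho\}$. By localization we may
therefore assume that $\rho=T$ and that the right-hand side of (\ref{sup}) is finite. Let
\[
Y(s)=\int_0^s(s-l)^{-3/8}e^{-(s-l)A}h(l)\,dW_l .
\]
Apply the Burkholder--Davis--Gundy inequality at each $x$, then Minkowski's inequality in
$L^4(\cO)$ with $|e^{-tA}h|\le e^{-tA}|h|$, and finally Young's convolution inequality in time:
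\[
\E\int_0^T\|Y\|_8^8\,ds
\le C\,\E\int_0^T\Big(\int_0^s(s-l)^{-3/4}\|h(l)\|_8^2\,dl\Big)^4ds
\le C_T\,\E\int_0^T\|h\|_8^8\,ds .
\]
The number $c=\int_l^t(t-s)^{-5/8}(s-l)^{-3/8}ds$ does not depend on $l<t$. The stochastic Fubini
theorem, which applies by the last bound and H\"older's inequality, gives
\[
J\xi(t)=\int_0^te^{-(t-s)A}\Big(\nabla\cdot F(s)+f(s)+c^{-1}(t-s)^{-5/8}Y(s)\Big)\,ds .
\]
By Lemma \ref{facts}(ii), this is the convolution of $(F,f,Y)\in L^8(0,T;L^8)$ with a kernel whose
norm from $L^8$ to $\CO$ is at most $C_Tt^{-3/4}$. Since $t^{-3/4}\in L^{8/7}(0,T)$, H\"older's
inequality gives (\ref{sup}). Continuity in $t$ follows from the continuity of translations in
$L^8(\R;L^8)$.
\end{proof}

\begin{lem}\label{ito}
Let $|\xi|$ be bounded by a constant, and let $u(t)=e^{-tA}u_0+J\xi(t)$. Then $u$ belongs to
$\cH=L^2(\Omega\times(0,T);H^1(\cO))$, and for every $\phi\in C^2(\R)$,
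\begin{equation}\label{chain}
d\int_\cO\phi(u)\,dx
=\int_\cO\Big(-\phi''(u)\nabla u\cdot(\nabla u+F)+\phi'(u)f+\tfrac12\phi''(u)|h|^2\Big)dx\,dt
+\langle h,\phi'(u)\rangle\,dW .
\end{equation}
\end{lem}

\begin{proof}
Almost every path of $u$ is bounded on $[0,T]\times\bar\cO$, so we may assume that $\phi''$ is
bounded. Let $(e_j)$ be an orthonormal basis of $L^2(\cO)$ with $Ae_j=\lambda_je_j$, and let $P_k$
be the orthogonal projection onto the span of $e_1,\dots,e_k$. In both $L^2$ and $H^1$, the $P_k$
are contractions converging strongly to the identity. By the definition of $J$,
\[
d\langle u,e_j\rangle
=\big(-\lambda_j\langle u,e_j\rangle-\langle F,\nabla e_j\rangle+\langle f,e_j\rangle\big)dt
+\langle h,e_j\rangle\,dW .
\]
Put $z_k=P_ku$ and $\psi_k=P_k\phi'(z_k)$. The It\^o formula in $\R^k$ reads
\begin{equation}\label{gal}
d\int_\cO\phi(z_k)\,dx
=\Big(-\langle\nabla z_k+F,\nabla\psi_k\rangle+\langle f,\psi_k\rangle
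+\tfrac12\langle\phi''(z_k),|P_kh|^2\rangle\Big)dt+\langle h,\psi_k\rangle\,dW .
\end{equation}
For $\phi(s)=s^2/2$ we have $\psi_k=z_k$. Taking expectations and using Young's inequality, we get
\[
\E\int_0^T\sum_{j\le k}\lambda_j\langle u,e_j\rangle^2\,dt=\E\int_0^T\|\nabla z_k\|_2^2\,dt
\le\|u_0\|_2^2+\E\int_0^T\big(\|\xi\|_2^2+\|u\|_2^2\big)dt<\infty .
\]
Hence $u\in\cH$ and $z_k\to u$ in $\cH$.

For general $\phi$, it follows that $\phi''(z_k)\to\phi''(u)$ boundedly and in measure. By
dominated convergence $\phi'(z_k)\to\phi'(u)$ in $\cH$, and so $\psi_k\to\phi'(u)$ in $\cH$. Also
$|P_kh|^2\to|h|^2$ in $L^1(\Omega\times(0,T)\times\cO)$, and $z_k(t)\to u(t)$ in
$L^2(\Omega\times\cO)$ for each $t$. Thus every term of (\ref{gal}), integrated over $[0,t]$,
converges in $L^1(\Omega)$ to the corresponding term of (\ref{chain}). Both sides of the limit
are continuous in $t$, so the identity holds a.s.\ for all $t$.
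\end{proof}

\subsection{Existence of Local Solutions}

By {\bf(S)}, Lemma \ref{facts}(iii) and $g\in C^1$,
\begin{equation}\label{lip}
\|\cN(u)\|_\infty\le C_m,\qquad\|\cN(u)-\cN(\tilde u)\|_8\le C_m\|u-\tilde u\|_\infty
\qquad\text{if }0\le u,\tilde u\le m .
\end{equation}
In particular, by Lemma \ref{conv}, every mild solution has a version that is continuous in $\CO$.
We always use this version. For integers $m>\|u_0\|_\infty$, let $\pi_m(s)=(s\vee0)\wedge m$.

\begin{thm}\label{exist}
There is a continuous adapted $\CO$-valued process $u_m\ge0$ such that
\begin{equation}\label{cut}
u_m(t)=e^{-tA}u_0+J\cN(\pi_m(u_m))(t),\qquad t\ge0 .
\end{equation}
It satisfies (\ref{mild}) up to the stopping time $\tau_m=\inf\{t:\|u_m(t)\|_\infty\ge m\}$.
\end{thm}

\begin{proof}
Put $D_t(u)=\E\sup_{s\le t}\|u(s)\|_\infty^8$. Let $S_T$ be the Banach space of continuous adapted
$\CO$-valued processes on $[0,T]$ with finite norm $D_T^{1/8}$. By (\ref{sup}) and (\ref{lip}), the
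right-hand side of (\ref{cut}) defines a map $\Phi:S_T\to S_T$ with
\[
D_t(\Phi u-\Phi\tilde u)\le C_{m,T}\int_0^tD_s(u-\tilde u)\,ds,\qquad t\le T .
\]
Iterating gives $D_T(\Phi^ku-\Phi^k\tilde u)\le\frac{(C_{m,T}T)^k}{k!}D_T(u-\tilde u)$. So $\Phi$
has a unique fixed point in $S_T$ for every $T$, and this defines $u_m$.

Apply (\ref{chain}) with $\phi(s)=(s^-)^3$. Only the set $\{u_m<0\}$ contributes, and on this set
$(F,f,h)=(0,g(0),0)$. Therefore
\[
\int_\cO(u_m^-(t))^3\,dx=-3g(0)\int_0^t\!\!\int_\cO(u_m^-)^2\,dx\,ds\le0 .
\]
Thus $u_m\ge0$, and $\pi_m(u_m)=u_m$ on $[0,\tau_m]$.
\end{proof}

\subsection{Uniqueness of Local Solutions}

\begin{thm}\label{uniq}
Let $u\ge0$ be a continuous adapted $\CO$-valued process that satisfies (\ref{mild}) up to a
stopping time $\rho$. Then $u=u_m$ on $[0,\rho\wedge\tau_m]$.
\end{thm}

\begin{proof}
Up to $\rho'=\rho\wedge\inf\{t:\|u(t)\|_\infty\ge m\}$, the process $u$ also solves (\ref{cut}). By
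(\ref{sup}) and (\ref{lip}), the finite quantity
$D(t)=\E\sup_{s\le t\wedge\rho'}\|u(s)-u_m(s)\|_\infty^8$ satisfies
$D(t)\le C_{m,T}\int_0^tD(s)\,ds$ for $t\le T$. Hence $u=u_m$ on $[0,\rho']$. If $\rho'<\rho$, then
$\|u_m(\rho')\|_\infty=m$, so that $\rho'\ge\tau_m$.
\end{proof}

\section{Global Existence}

By Theorem \ref{uniq}, $u_m=u_{m+1}$ on $[0,\tau_m\wedge\tau_{m+1}]$, and so
$\tau_m\le\tau_{m+1}$. We may thus define $u=u_m$ and $v=Gu_m$ on $[0,\tau_m]$. If
$\tau=\lim_m\tau_m$ is a.s.\ infinite, then $(u,v)$ is a nonnegative mild solution, and by Theorem
\ref{uniq} it is the only one. It remains to prove that $\tau=\infty$. Set
\[
p=q\vee8(1+a),\qquad\kappa=\frac{aq}{q-a},\qquad V(u)=\log(1+\|u\|_p^p).
\]
In the setting of Theorem \ref{main1}, $p=16$ and $\kappa=2$. The following inequality is the main
step.

\begin{lem}\label{key}
There is a constant $C_*$ such that, for all $m$, $T$ and all stopping times
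$\rho\le T\wedge\tau_m$,
\begin{equation}\label{log}
\E V(u(\rho))\le V(u_0)+\E\int_0^\rho\Big(C_*\big(1+\|u\|_q^\kappa\big)+Q(u)\Big)dt ,
\end{equation}
where $Q$ is the It\^o correction
\[
Q(u)=\frac{p(p-1)}2\,\frac{\langle u^{p-2},|B(u)|^2\rangle}{1+\|u\|_p^p}
-\frac{p^2}2\,\frac{|\langle B(u),u^{p-1}\rangle|^2}{(1+\|u\|_p^p)^2}.
\]
\end{lem}

\begin{proof}
Let $w=u^{p/2}$ and $X=\|u\|_p^p=\|w\|_2^2$. Apply Lemma \ref{ito} to $u_m$ with $\phi(s)=|s|^p$.
On $[0,\tau_m]$ it gives
\[
dX=\Big(I+\tfrac{p(p-1)}2\langle u^{p-2},|B(u)|^2\rangle\Big)dt+p\langle B(u),u^{p-1}\rangle\,dW,
\]
where
\[
I=-\tfrac{4(p-1)}p\|\nabla w\|_2^2+(p-1)\chi\langle\nabla u^p,\nabla v\rangle
+p\langle u^{p-1},g(u)\rangle .
\]
For a.e.\ $t$ we have $u\in H^1\cap L^\infty$, so $w,u^p\in H^1$. Testing the equation for $v$
with $u^p$ gives $\langle\nabla u^p,\nabla v\rangle=\langle u^p,u-v\rangle\le\int_\cO u^{p+1}dx$.
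Since $g(u)\le C(1+u^{1+a})$ and $u^{p\pm1}\le1+u^{p+a}$, we obtain
\[
I\le-\|\nabla w\|_2^2+C+C\int_\cO u^aw^2\,dx .
\]
Let $\theta=a/q$. By H\"older's inequality, Lemma \ref{facts}(iv) and Young's inequality,
\[
C\int_\cO u^aw^2\,dx\le C\|u\|_q^a\|w\|_{2/(1-\theta)}^2
\le C\|u\|_q^a\|w\|_{H^1}^{2\theta}X^{1-\theta}
\le\|w\|_{H^1}^2+C\|u\|_q^\kappa X .
\]
As $\|w\|_{H^1}^2=\|\nabla w\|_2^2+X$, it follows that $I\le C_*(1+\|u\|_q^\kappa)(1+X)$. The
scalar It\^o formula gives
\[
d\log(1+X)=\Big(\frac I{1+X}+Q(u)\Big)dt+\frac{p\langle B(u),u^{p-1}\rangle}{1+X}\,dW .
\]
The last integrand is bounded on $[0,\tau_m]$, so taking expectations at time $\rho$ proves
(\ref{log}).
\end{proof}

\begin{lem}\label{cont}
Suppose that for each $T$ there is $L_T<\infty$ such that $\E V(u(\rho))\le L_T$ for all $m$ and
all stopping times $\rho\le T\wedge\tau_m$. Then $\tau=\infty$ a.s.
\end{lem}

\begin{proof}
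Fix $R>V(u_0)$ and let
\[
\rho=T\wedge\tau_m\wedge\inf\{t:V(u_m(t))\ge R\},\qquad
\xi=\mathbf 1_{[0,\rho]}\big(-\chi u\nabla v,\ g(u)^+,\ B(u)\big).
\]
On $[0,\rho]$ we have $\|u\|_p^p\le e^R$. By Lemma \ref{facts}(iii), {\bf(S)} and the choice of $p$,
\[
\|\xi\|_8\le C\Big(\|u\|_8^2+1+\|u\|_{8(1+a)}^{1+a}+(1+\|u\|_q)^r\|u\|_8\Big)\le C_R .
\]
Since $e^{-tA}$ preserves order, (\ref{mild}) gives $0\le u\le\|u_0\|_\infty+J\xi$ on $[0,\rho]$.
Lemma \ref{conv} now yields $\E\|u(\rho)\|_\infty^8\le C_{R,T}$, uniformly in $m$. If
$\tau_m\le T$, then either $V(u(\rho))\ge R$ or $\|u(\rho)\|_\infty=m$. By Markov's inequality,
\[
\PP(\tau\le T)\le\PP(\tau_m\le T)\le\frac{L_T}R+\frac{C_{R,T}}{m^8}.
\]
Let $m\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $q=\kappa=2$, and $Q\le p^2K^2$ because $|\sigma(u)|\le Ku$. Let $\rho\le T\wedge\tau_m$ be a
stopping time. Formula (\ref{chain}) with $\phi(s)=s$ is the mass balance, and by {\bf(H-2)} it
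gives
\[
0\le\E\|u(\rho)\|_1\le\|u_0\|_1+c_1|\cO|T-\mu\,\E\int_0^\rho\|u\|_2^2\,dt .
\]
Inserting this into (\ref{log}), we find
\[
\E V(u(\rho))\le V(u_0)+(C_*+p^2K^2)T+\frac{C_*}\mu\big(\|u_0\|_1+c_1|\cO|T\big).
\]
By Lemma \ref{cont}, $\tau=\infty$ a.s.
\end{proof}

\section{The Case of Nonlinear Noise}

We now assume {\bf(A-1)} and {\bf(A-2)}. These allow $r<1$, in which case $s\mapsto s^r$ is not
Lipschitz near $0$. The Lipschitz bound in {\bf(S)} therefore needs a short argument.

\begin{lem}\label{checkS}
Condition {\bf(S)} holds with the exponents $a,q,r$ of {\bf(A-1)}.
\end{lem}

\begin{proof}
We have $1\le a<q$ and $n\le1+a$, so only the Lipschitz bound is in question. Let
$0\le u,\tilde u\le m$. We may assume that $\|\tilde u\|_q\le\|u\|_q$ and $u\ne0$. Since
$y^r-z^r\le(r\vee1)y^{r-1}(y-z)$ for $0\le z\le y$ and $y>0$,
\[
\|B(u)-B(\tilde u)\|_8\le C\|u\|_q^r\|u-\tilde u\|_8
+C\|u\|_q^{r-1}\|\tilde u\|_8\|u-\tilde u\|_q .
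\]
Let $\gamma=1\wedge\frac q8$. Then $\|\tilde u\|_8\le C_m\|\tilde u\|_q^\gamma\le C_m\|u\|_q^\gamma$,
by H\"older's inequality if $q\ge8$ and by $\tilde u^8\le m^{8-q}\tilde u^q$ if $q<8$. So it suffices
to show that $r+\gamma\ge1$. This is clear if $\gamma=1$. Otherwise, $\frac1{2r}+\frac1q<1$ and the
Cauchy--Schwarz inequality give
\[
r+\frac q8>\Big(r+\frac q8\Big)\Big(\frac1{2r}+\frac1q\Big)
\ge\Big(\frac1{\sqrt2}+\frac1{\sqrt8}\Big)^2=\frac98 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{checkS}, Section 3 and Lemmas \ref{key} and \ref{cont} apply. With $X=\|u\|_p^p$,
the It\^o correction is
\[
Q(u)=\frac p2\,|b|^2\|u\|_q^{2r}\,\frac{X(p-1-X)}{(1+X)^2}.
\]
The last fraction is bounded and tends to $-1$ as $X\to\infty$. Choose $X_0$ so that it is at most
$-1/2$ for $X\ge X_0$. For $X\le X_0$ we have $\|u\|_q\le C$, because $q\le p$. In both cases
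\[
Q(u)\le C-\frac p4\,|b|^2\|u\|_q^{2r}.
\]
Since $\frac1\kappa=\frac1a-\frac1q$, the inequality in {\bf(A-1)} says that $\kappa<2r$. As
$b\neq0$, the integrand in (\ref{log}) is bounded above by a constant. Hence
$\E V(u(\rho))\le V(u_0)+CT$ for all stopping times $\rho\le T\wedge\tau_m$, and Lemma \ref{cont}
gives $\tau=\infty$ a.s.
\end{proof}

\end{document}
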